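\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ff}{\mathcal F}
\newcommand{\s}{\mathcal S}
\newcommand{\g}{\mathcal G}
\newcommand{\aaa}{\mathcal A}
\newcommand{\h}{\mathcal H}
\newcommand{\uu}{\mathcal U}
\newcommand{\rr}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[The complete $t$-intersection theorem for spanning trees]{A short proof of the complete $t$-intersection theorem for spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of spanning trees of $K_n$ is \textit{$t$-intersecting} if every two of its members have $t$ or more edges in common. Iarovikova and Kupavskii proved that, for $n\ge n_0$ and all $2\le t\le n-2$, every largest such family consists of the trees containing a fixed $t$-edge forest. We give a short, self-contained proof. It uses one spread approximation and no peeling, and it treats all $t$ at once, including the exceptional case $t=1$.
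\end{abstract}
\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\binom Xk$ and $\binom X{\le k}$ be the families of subsets of $X$ of size $k$ and of size at most $k$. A family is \textit{$t$-intersecting} if every two of its members, distinct or not, have at least $t$ common elements. It is \textit{trivial} if some $t$ elements lie in all its members. Erd\H os, Ko and Rado \cite{EKR} proved that the largest $t$-intersecting families in $\binom{[n]}k$ are trivial once $n$ is large in terms of $k$ and $t$. For arbitrary parameters, Ahlswede and Khachatrian \cite{AK} showed that the maximum is attained by one of Frankl's families
\begin{equation}\label{eq_frankl}
\Big\{F\in\binom{[n]}k:\ |F\cap[t+2i]|\ge t+i\Big\},\qquad i\ge0.
\end{equation}
The analogue for permutations of $[n]$, with $n$ large, is due to Kupavskii \cite{Kup} for $t\le(1-\varepsilon)n$ and to Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS} for all $t$.

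This paper concerns the family $\T_n$ of labelled spanning trees of $K_n$, viewed as sets of edges. Frankl, Hurlbert, Ihringer, Kupavskii, Lindzey, Meagher and Pantangi \cite{FHI} found its largest $t$-intersecting subfamilies for $t\le n/(4032\log_2n)$ and $n\ge2^{19}$. Saengrungkongka \cite{Sae} extended their bound to $t\le cn$ for a small constant $c$. The whole range was settled by Iarovikova and Kupavskii \cite{IK}, and our purpose is to give a simpler proof of their theorem. Let $c_{n,t}$ be the maximum of $q_1\cdots q_{n-t}$ over positive integers with $q_1+\dots+q_{n-t}=n$.

\begin{theorem}[\cite{IK}]\label{thm_main}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$ and $2\le t\le n-2$. Then every $t$-intersecting family $\ff\subset\T_n$ satisfies
$$|\ff|\le c_{n,t}n^{n-2-t}.$$
Equality holds exactly when $\ff$ consists of all trees containing a fixed spanning forest with $t$ edges whose component sizes differ by at most one.
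\end{theorem}

The proof in \cite{IK} is based on the spread approximation method of Kupavskii and Zakharov \cite{KZ}. It takes the case of small $t$ from \cite{FHI}. For the other $t$, it builds a rough approximation, peels it to find a dense piece, iterates this to get a second approximation, and peels again. It then compares the analogues of all the families \eqref{eq_frankl}. Finally, it removes the remainder by means of further approximations and an estimate from \cite{FHI} that rests on the Lopsided Lov\'asz Local Lemma.

We also use a spread approximation, but three changes remove most of this work.

First, we obtain the final approximation in one step. The tool is an elementary count, Lemma~\ref{lem_two}, which is applied in \cite[Section 6]{IK}, following \cite{Kup}, to the layers produced by peeling. We apply it directly to the trees that the approximation misses. The closest earlier argument that we know is that of Wen and Lv \cite[Theorem 2.4]{WL}, who use it for permutations with $n\ge400t$. They split the family according to the $t$-subsets of one set, at the cost of a factor that can be as large as $\binom nt$. Splitting with the help of two sets costs only $e^{5n^{2/3}}$, whatever $t$ is.

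Second, we do not look for the dominant layer of the approximation. All its minimal sets of size at least $t+2$ together account for at most $\frac1{2!}+\frac1{3!}+\dots+o(1)=e-2+o(1)$ times the extremal number of trees. So only the cases $i=0,1$ of \eqref{eq_frankl} need attention.

Third, we remove the remainder by exchanging at most three edges in a tree.

Nothing is assumed beyond the Pr\"ufer code. In particular, we prove the weak form of the spread lemma that we need. The same argument gives the answer for $t=1$, where the stars make a difference because they meet every spanning tree. We do not estimate $n_0$.

\begin{theorem}[\cite{FHI}]\label{thm_one}
For $n\ge n_0$, every $1$-intersecting family $\ff\subset\T_n$ has at most $2n^{n-3}+n-2$ members. The only families of this size are formed by the $n$ stars and the trees through one fixed edge.
\end{theorem}

Section~\ref{sec_prelim} contains three lemmas on set families, and Section~\ref{sec_trees} contains the facts about trees. The proof is outlined in Section~\ref{sec_outline} and carried out in the sections after it.

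\section{Preliminaries}\label{sec_prelim}

All ground sets are finite, and $t\ge1$. For families $\ff,\s$ and a set $X$, put
$$\ff[X]=\{F\in\ff:X\subset F\},\qquad \ff(X)=\{F\setminus X:F\in\ff[X]\},\qquad \ff[\s]=\bigcup_{S\in\s}\ff[S].$$
Let $\Delta_s(\ff)$ be the largest value of $|\ff[X]|$ over $s$-element sets $X$; it is $0$ if no member of $\ff$ has $s$ or more elements. A family $\g$ is \textit{$r$-spread} if it is non-empty and $|\g[X]|\le r^{-|X|}|\g|$ for every set $X$. Note that $\{\emptyset\}$ is $r$-spread. A \textit{$p$-random} set contains each element of the ground set independently with probability $p$. Every $o(1)$ term, and every requirement that $n$ be large, is independent of $t$ and of the families involved.

We start with the count from \cite{Kup,IK}.

\begin{lemma}\label{lem_two}
If $\aaa$ is a $t$-intersecting family of sets of size at most $t+k$, then
$$|\aaa|\le\sum_{j=0}^k\binom tj\binom kj^2\Delta_{t+j}(\aaa).$$
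\end{lemma}

\begin{proof}
Assume that $\aaa\ne\emptyset$, and let $A$ be a smallest set that meets every member of $\aaa$ in at least $t$ elements. Any member of $\aaa$ has this property, so $|A|\le t+k$. No element can be removed from $A$, so $|A\cap B|=t$ for some $B\in\aaa$.

Suppose that $C\in\aaa$ misses exactly $j$ elements of $A\cap B$. Then $C$ has at least $j$ elements in each of $A\setminus B$ and $B\setminus A$, and these two sets have size at most $k$. Thus $j\le k$, and $C$ contains a $(t+j)$-set made of $t-j$ elements of $A\cap B$, $j$ elements of $A\setminus B$ and $j$ elements of $B\setminus A$. There are at most $\binom tj\binom kj^2$ such sets.
\end{proof}

We also need to find disjoint sets in spread families. Lemma~\ref{lem_disjoint} below follows from the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, but it has a short direct proof. This proof uses the minimal fragments of J.~Park and Pham \cite{PP} (see also B.~Park and Vondr\'ak \cite{PV}) and two rounds of exposure, as in Kahn, Narayanan and Park \cite{KNP}. Let $\aaa/W$ denote the family of inclusion-minimal members of $\{A\setminus W:A\in\aaa\}$.

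\begin{lemma}\label{lem_fragment}
Let $\aaa$ be a family of sets of size at most $k$, and let $W$ be $\frac14$-random. Then the expected number of $i$-element members of $\aaa/W$ is at most $3^i\binom ki$.
\end{lemma}

\begin{proof}
For each set $V$ that contains a member of $\aaa$, fix one such member $A_V$. If $M\in\aaa/W$, then $V=W\cup M$ contains a member of $\aaa$, and $A_V\setminus W\subset M$. By the minimality of $M$ this inclusion is an equality. Hence $M\subset A_V$ and $W=V\setminus M$. So the expectation is at most
\[\sum_V\sum_{M\in\binom{A_V}i}\Pr[W=V\setminus M]\le\binom ki\sum_V3^i\Pr[W=V]\le3^i\binom ki.\qedhere\]
\end{proof}

\begin{lemma}\label{lem_disjoint}
Let $n$ be large. For $i=1,2$, let $\g_i$ be an $\frac n4$-spread family of sets of size at most $n$, and let $\aaa_i\subset\g_i$ satisfy $|\aaa_i|\ge\frac12|\g_i|$. Then some member of $\aaa_1$ is disjoint from some member of $\aaa_2$.
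\end{lemma}

\begin{proof}
Let $W,W'$ be independent $\frac14$-random sets, and put $m=\lfloor\sqrt n\rfloor$. Split $\aaa_1/W$ into the family $\mathcal L$ of sets of size greater than $m$ and the family $\mathcal M$ of the other sets. Put
$$\mathcal C=\mathcal L\cup(\mathcal M/W'),\qquad \sigma=\sum_{C\in\mathcal C,\ C\ne\emptyset}(4/n)^{|C|}.$$
We apply Lemma~\ref{lem_fragment} to $\aaa_1$ and then, with $W$ fixed, to $\mathcal M$. This gives
$$\mathbb E\,\sigma\le\sum_{i>m}\binom ni\Big(\frac{12}n\Big)^i+\sum_{i\ge1}\binom mi\Big(\frac{12}n\Big)^i\le\sum_{i>m}\frac{12^i}{i!}+e^{12m/n}-1=o(1).$$
Every member of $\aaa_1$ contains a member of $\mathcal C$. If $W\cup W'$ contains no member of $\aaa_1$, then $\emptyset\notin\mathcal C$, and so
$$\tfrac12|\g_1|\le|\aaa_1|\le\sum_{C\in\mathcal C}|\g_1[C]|\le\sigma|\g_1|.$$
By Markov's inequality, this has probability $o(1)$.

The set $W\cup W'$ is $\frac7{16}$-random. Hence a $\frac12$-random set also contains a member of $\aaa_1$ with probability $1-o(1)$. In the same way, its complement contains a member of $\aaa_2$ with probability $1-o(1)$. For large $n$, some outcome has both properties.
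\end{proof}

\section{Extending forests to spanning trees}\label{sec_trees}

Let $E$ be the edge set of $K_n$. We regard each subset of $E$ as a graph on $[n]$, so isolated vertices count as components. The size of a component is its number of vertices. The following form of Cayley's formula is classical; see, e.g., \cite[Lemma 6]{LMS}.

\begin{lemma}\label{lem_cayley}
If $F\subset E$ is a forest with components of sizes $q_1,\dots,q_m$, then $|\T_n[F]|=q_1\cdots q_m\,n^{m-2}$.
\end{lemma}

\begin{proof}
The case $m=1$ is clear, so let $m\ge2$. Contracting the components of $F$ turns a member of $\T_n[F]$ into a tree $\tau$ on $[m]$, and each $\tau$ arises $\prod_iq_i^{\deg_\tau(i)}$ times. The symbol $i$ occurs $\deg_\tau(i)-1$ times in the Pr\"ufer code of $\tau$. Summing over all codes gives $q_1\cdots q_m(q_1+\dots+q_m)^{m-2}$.
\end{proof}

Put $a_s=\Delta_s(\T_n)$. A forest with $s$ edges has $n-s$ components, so $a_s=c_{n,s}n^{n-2-s}$ for $s\le n-1$, while $a_s=0$ for $s\ge n$. Since $(q-1)(q'+1)>qq'$ whenever $q\ge q'+2$, the $t$-element sets $X$ with $|\T_n[X]|=a_t$ are exactly the forests described in Theorem~\ref{thm_main}.

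\begin{lemma}\label{lem_ratio}
Let $n\ge15$ and $s\ge0$, and let $Z$ be a set of $s+1$ edges. Then
\begin{itemize}
\item[(i)] $|\T_n[Z]|\le\frac2n\,a_s$;
\item[(ii)] if $Z$ is not a matching, then $(s+1)|\T_n[Z]|\le\frac45\,a_s$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $Z$ is a forest. Let $q\ge2$ be the size of its largest component. Replacing this component by two trees of sizes $\lfloor q/2\rfloor$ and $\lceil q/2\rceil$ gives a forest with $s$ edges. By Lemma~\ref{lem_cayley},
\begin{equation}\label{eq_split}
|\T_n[Z]|\le\frac{q}{\lfloor q/2\rfloor\lceil q/2\rceil}\cdot\frac{a_s}n,
\end{equation}
which implies (i).

In (ii) we have $q\ge3$. Put $\rho=(s+1)|\T_n[Z]|/a_s$. There are at least $n/q$ components, so $s+1\le n(q-1)/q$. If $q\ge4$, then \eqref{eq_split} gives $\rho\le\frac{q-1}q\cdot\frac{4q}{q^2-1}\le\frac45$. If $q=3$ and only one component has size $3$, then $s+1\le\frac{n+1}2$, and \eqref{eq_split} gives $\rho\le\frac{n+1}2\cdot\frac3{2n}\le\frac45$. In the remaining case, replace two components of size $3$ by three of size $2$. Lemma~\ref{lem_cayley} gives $|\T_n[Z]|\le\frac9{8n}a_s$, so $\rho\le\frac{2n}3\cdot\frac9{8n}=\frac34$.
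\end{proof}

If $Z$ is a matching, then $\frac2n\le\frac1{s+1}$. So the lemma gives $a_{s+1}\le\min\{\frac2n,\frac1{s+1}\}a_s$ for all $s$, and hence
\begin{equation}\label{eq_decay}
a_{t+k}\le p^ka_t\quad\text{for all }k\ge0,\qquad\text{where }p=\min\Big\{\frac2n,\frac1t\Big\}.
\end{equation}

Next we bound the analogue of \eqref{eq_frankl} with $i=1$. For a set $Y$ of $t+2$ edges, put
$$\uu_Y=\{T\in\T_n:|T\cap Y|\ge t+1\}.$$

\begin{lemma}\label{lem_frankl}
If $n\ge25$ and $t\le n-2$, then $|\uu_Y|\le(1-n^{-2})a_t$.
\end{lemma}

\begin{proof}
The family $\uu_Y$ is the union of the $t+2$ families $\T_n[Z]$ with $Z\in\binom Y{t+1}$. If two edges of $Y$ share a vertex, then $t$ of the sets $Z$ contain both. We apply Lemma~\ref{lem_ratio}(ii) to these sets and Lemma~\ref{lem_ratio}(i) to the other two. This gives $|\uu_Y|\le(\frac45+\frac4n)a_t\le\frac{24}{25}a_t$, which is enough.

Otherwise $Y$ is a matching, so $t+2\le n/2$ and $a_t\ge2^tn^{n-2-t}$. A tree containing $Y$ lies in all $t+2$ families $\T_n[Z]$, and any other member of $\uu_Y$ lies in exactly one. By Lemma~\ref{lem_cayley},
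\[|\uu_Y|=2^tn^{n-2-t}\Big(\frac{2(t+2)}n-\frac{4(t+1)}{n^2}\Big)\le(1-n^{-2})a_t.\qedhere\]
\end{proof}

The last lemma shows what a trivial family loses when one outside tree is added to it.

\begin{lemma}\label{lem_exchange}
Let $n\ge15$ and $t\le n-2$. Let $X$ be a set of $t$ edges, and let $T\in\T_n\setminus\T_n[X]$. If $t=1$, assume that $T$ is not a star. Then at most $(1-\frac12n^{-9})a_t$ members of $\T_n[X]$ share $t$ or more edges with $T$.
\end{lemma}

\begin{proof}
We may assume that $X$ is a forest. We first find one tree $T^*\in\T_n[X]$ with $|T^*\cap T|<t$. If the graph $X\cup(E\setminus T)$ is connected, extend $X$ to a spanning tree $T^*$ of this graph. Then $|T^*\cap T|=|X\cap T|<t$. Otherwise, all edges of some cut of $K_n$ lie in $T\setminus X$. Since $T$ has no $4$-cycle, one side of the cut is a single vertex $v$. Thus $T$ is the star centred at $v$, and $v$ is isolated in $X$. Extend $X$ to a spanning tree $T^*$ in which $v$ is a leaf. Then $|T^*\cap T|=1<t$.

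Now we use $T^*$ to produce many such trees. By Lemma~\ref{lem_ratio}(i),
$$\sum_{A\in\T_n[X]}|A\cap(T\setminus X)|=\sum_{f\in T\setminus X}|\T_n[X\cup\{f\}]|\le2a_t.$$
Put $N=|\T_n[X]|$. It follows that at least $N-a_t/2$ trees $A\in\T_n[X]$ have at most three edges in $T\setminus X$. Delete these edges from such a tree $A$, and reconnect it with the same number of edges of $T^*$. This is possible because $T^*$ is connected. The new tree $A'$ contains $X$. Since $X\subset T^*$, it also satisfies $A'\cap T\subset T^*\cap T$, and so $|A'\cap T|<t$.

One recovers $A$ from $A'$ by removing at most three edges and adding at most three. So each $A'$ arises from at most $n^3\cdot n^6$ trees $A$. The number in the statement is therefore at most
$$N-n^{-9}(N-a_t/2)\le(1-\tfrac12n^{-9})a_t,$$
where we used $N\le a_t$.
\end{proof}

\section{Outline of the proof}\label{sec_outline}

From now on $n$ is large, $1\le t\le n-2$, and
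$$r=n/4,\qquad \ell=\lceil10n^{2/3}\rceil.$$
Let $\ff\subset\T_n$ be a non-trivial $t$-intersecting family. In Section~\ref{sec_approx} we find a $t$-intersecting family $\s$ of sets of size at most $t+\ell$ such that all but $e^{-n^{2/3}}a_t$ trees of $\ff$ contain a member of $\s$. In Section~\ref{sec_structure} we show that $\T_n[\s]$ lies in a trivial family, or lies in some $\uu_Y$, or has size at most $\frac34a_t$. By Lemmas~\ref{lem_frankl} and~\ref{lem_exchange}, in each case $|\ff[\s]|$ is smaller than $a_t$ by at least $\frac12n^{-9}a_t$ (for $t=1$ we first discard the stars). The remaining trees are too few to make up for this loss.

\section{Spread approximation}\label{sec_approx}

\begin{theorem}\label{thm_approx}
For every $t$-intersecting family $\ff\subset\T_n$ there is a $t$-intersecting family $\s\subset\binom E{\le t+\ell}$ with $|\ff\setminus\ff[\s]|\le e^{-n^{2/3}}a_t$.
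\end{theorem}

\begin{proof}
Let $\s$ consist of all sets $S\in\binom E{\le t+\ell}$ for which $\ff(S)$ has an $r$-spread subfamily.

\textbf{The remainder is small.} Put $\rr=\ff\setminus\ff[\s]$, and assume that $\rr\ne\emptyset$. Choose $S\subset E$ to maximize $r^{|S|}|\rr[S]|$. Then $\rr(S)$ is non-empty and, by maximality, $r$-spread. No tree of $\rr$ contains a member of $\s$, so $S\notin\s$. Hence $|S|=t+k$ for some $k>\ell$. By maximality again and by \eqref{eq_decay}, for every $j\ge0$ we have
$$\Delta_{t+j}(\rr)\le r^{k-j}|\rr[S]|\le r^{k-j}(2/n)^ka_t\le r^{-j}2^{-\ell}a_t.$$
The family $\rr$ is $t$-intersecting, and its members have size at most $t+n$. Lemma~\ref{lem_two} gives
$$\frac{|\rr|}{a_t}\le2^{-\ell}\sum_{j\ge0}\binom tj\binom nj^2\Big(\frac4n\Big)^j\le2^{-\ell}\sum_{j\ge0}\frac{(4n^2)^j}{(j!)^3}\le2^{-\ell}\Big(\sum_{j\ge0}\frac{(4n^2)^{j/3}}{j!}\Big)^3=2^{-\ell}e^{3(4n^2)^{1/3}}.$$
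This is at most $e^{-n^{2/3}}$, because $3\cdot4^{1/3}<5$ and $10\ln2>6$.

\textbf{The family $\s$ is $t$-intersecting.} This step is standard; compare \cite{KZ,IK,Sae}. Suppose that $S_1,S_2\in\s$, possibly equal, satisfy $|S_1\cap S_2|=t-d$ with $d\ge1$. Put $h=\lceil d/2\rceil$. For $i=1,2$, take an $r$-spread family $\g_i\subset\ff(S_i)$ and put
$$\aaa_i=\{G\in\g_i:|G\cap S_{3-i}|\le h-1\}.$$
Each member of $\g_i\setminus\aaa_i$ contains $h$ elements of $S_{3-i}\setminus S_i$, a set of size at most $\ell+d\le\ell+2h$. By spreadness, the bound $\binom mh\le(em/h)^h$ and the fact that $\ell=o(r)$,
$$\frac{|\g_i\setminus\aaa_i|}{|\g_i|}\le\binom{\ell+2h}hr^{-h}\le\Big(\frac{e(\ell+2)}r\Big)^h\le\frac12.$$
Lemma~\ref{lem_disjoint} provides disjoint sets $G_1\in\aaa_1$ and $G_2\in\aaa_2$. The trees $S_1\cup G_1$ and $S_2\cup G_2$ belong to $\ff$ and share at most $t-d+2(h-1)<t$ edges, a contradiction.
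\end{proof}

\section{Structure of the approximation}\label{sec_structure}

We pass to the minimal members of a maximal family and bound their degrees by branching. This idea goes back to Erd\H os and Lov\'asz \cite{EL} and Frankl \cite{Fr}. A bound of the same kind is used in every round of peeling in \cite{KZ,Kup,IK}; here one application is enough.

\begin{theorem}\label{thm_structure}
Every $t$-intersecting family $\s\subset\binom E{\le t+\ell}$ satisfies at least one of the following:
\begin{itemize}
\item[(i)] $\T_n[\s]\subset\T_n[X]$ for some set $X$ of $t$ edges;
\item[(ii)] $\T_n[\s]\subset\uu_Y$ for some set $Y$ of $t+2$ edges;
\item[(iii)] $|\T_n[\s]|\le\frac34a_t$.
\end{itemize}
\end{theorem}

\begin{proof}
Extend $\s$ to an inclusion-maximal $t$-intersecting family $\h\subset\binom E{\le t+\ell}$. For $0\le k\le\ell$, let $\W_k$ be the family of those inclusion-minimal members of $\h$ that have size $t+k$. Then $\T_n[\s]\subset\bigcup_k\T_n[\W_k]$. We claim that
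\begin{equation}\label{eq_degree}
\Delta_{t+j}(\W_k)\le(\ell+1)^{k-j}\qquad\text{for all }j\ge0.
\end{equation}
This is clear for $j\ge k$, and we use downward induction on $j$. Let $j<k$, and let $X$ be a $(t+j)$-set with $\W_k[X]\ne\emptyset$. Then $X$ is a proper subset of a minimal member of $\h$, so $X\notin\h$. By the maximality of $\h$, some $H\in\h$ satisfies $|X\cap H|=t-d$ with $d\ge1$. Each member of $\W_k[X]$ contains $d$ elements of $H\setminus X$, and $|H\setminus X|\le\ell+d$. Therefore
$$|\W_k[X]|\le\binom{\ell+d}d\Delta_{t+j+d}(\W_k)\le(\ell+1)^d(\ell+1)^{k-j-d},$$
which proves \eqref{eq_degree}.

\textbf{Case I: $\W_0\ne\emptyset$.} A set $X\in\W_0$ has size $t$, so it lies in every member of $\h$. Thus (i) holds.

\textbf{Case II: $|\W_1|>\ell+1$.} Take distinct $A,B\in\W_1$ and put $Y=A\cup B$. Then $|A\cap B|=t$ and $|Y|=t+2$. By \eqref{eq_degree}, some $C\in\W_1$ does not contain $A\cap B$. To meet both $A$ and $B$ in $t$ elements, $C$ must consist of $t-1$ elements of $A\cap B$ and the two other elements of $Y$. So $A,B,C\subset Y$ and $|A\cap B\cap C|=t-1$. If some $S\in\s$ had $|S\cap Y|\le t$, then $S\cap Y$ would be a $t$-set contained in each of $A$, $B$ and $C$, which is impossible. Thus (ii) holds.

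\textbf{Case III: $\W_0=\emptyset$ and $|\W_1|\le\ell+1$.} Take $p$ as in \eqref{eq_decay}, so that $|\T_n[\W_k]|\le p^k|\W_k|a_t$, and put $x=(\ell+1)p$. We have $tp\le1$ and $x\le2(\ell+1)/n=o(1)$. By Lemma~\ref{lem_two}, \eqref{eq_degree} and the bound $\binom kj^2\le4^k$,
$$p^k|\W_k|\le\sum_{j=0}^k\frac{(tp)^j}{j!}\binom kj^2x^{k-j}\le\frac1{k!}+\sum_{j=0}^{k-1}\frac{4^j}{j!}(4x)^{k-j}.$$
We sum this over $k\ge2$ and add $p|\W_1|\le x$. This gives
$$\frac{|\T_n[\s]|}{a_t}\le x+\sum_{k\ge2}\frac1{k!}+\sum_{j\ge0}\frac{4^j}{j!}\sum_{i\ge1}(4x)^i=x+(e-2)+\frac{4e^4x}{1-4x}=e-2+o(1).$$
Since $e-2<\frac34$, (iii) holds.
\end{proof}

\section{Proof of Theorems \ref{thm_main} and \ref{thm_one}}

Let $\ff\subset\T_n$ be a non-trivial $t$-intersecting family. If $t=1$, assume also that $\ff$ contains no star. We claim that
\begin{equation}\label{eq_final}
|\ff|\le(1-n^{-10})a_t.
\end{equation}
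Take $\s$ from Theorem~\ref{thm_approx} and apply Theorem~\ref{thm_structure} to it. In case (i), some $T\in\ff$ does not contain $X$, since $\ff$ is non-trivial. Every member of $\ff[\s]$ contains $X$ and shares at least $t$ edges with $T$. So Lemma~\ref{lem_exchange} gives $|\ff[\s]|\le(1-\frac12n^{-9})a_t$. The same bound follows from Lemma~\ref{lem_frankl} in case (ii), and it is immediate in case (iii). Hence
$$|\ff|\le\big(1-\tfrac12n^{-9}+e^{-n^{2/3}}\big)a_t,$$
which implies \eqref{eq_final} for large $n$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Recall that $a_t=c_{n,t}n^{n-2-t}$. By \eqref{eq_final}, a $t$-intersecting family $\ff$ with $|\ff|\ge a_t$ lies in $\T_n[X]$ for some set $X$ of $t$ edges. Since $|\T_n[X]|\le a_t$, we get $\ff=\T_n[X]$ and $|\ff|=a_t$. As noted after Lemma~\ref{lem_cayley}, $X$ is then a forest whose component sizes differ by at most one. Conversely, for each such forest $X$ with $t$ edges, $\T_n[X]$ is $t$-intersecting and has size $a_t$.
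\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_one}]
Remove the stars from $\ff$. If the remaining family is non-trivial, then \eqref{eq_final} gives $|\ff|\le(1-n^{-10})a_1+n<a_1=2n^{n-3}$. Otherwise there is an edge $f$ such that each member of $\ff$ is a star or contains $f$. The family of all such trees is $1$-intersecting. Exactly two stars contain $f$, so this family has $2n^{n-3}+n-2$ members.
\end{proof}

\end{document}
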